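\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf Q}
\newcommand{\GG}{\mathbf G}
\newcommand{\LL}{\mathbf L}
\newcommand{\UU}{\mathbf U}
\newcommand{\Hi}{\mathcal H}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\la}{\lambda}
\newcommand{\vfi}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\tchi}{\widetilde{\chi}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
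\DeclareMathOperator{\Char}{Char}
\newcommand{\step}[1]{\par\medskip$\bullet$ \emph{#1 step.}}

\begin{document}

\title[Characters and polynomial averages]
{Characters of algebraic groups via polynomial averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the group $G$ of rational points of a connected linear algebraic
group over a number field, and suppose that unipotent one-parameter subgroups
generate $G$. Bekka and Francini classified the characters of $G$ by means of
Ratner's theorems for $S$-adic Lie groups. We give a short proof of their
classification. Ratner's theorems are replaced by an average along one
polynomial curve in $G$, which is computed by van der Corput's trick.
The proof is valid over every field of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic zero, $\GG$ is a connected linear
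algebraic group over $k$, and $G=\GG(k)$ is regarded as a discrete group. For
such groups one studies, following Thoma \cite{Thoma}, characters rather than
irreducible unitary representations.

A \textbf{trace} on a group $\Ga$ is a conjugation invariant function $\psi$
of positive type with $\psi(e)=1$. The traces form a convex set $\Tr(\Ga)$.
A \textbf{character} is an extreme point of this set, and we write
$\Char(\Ga)$ for the set of characters.

We suppose that $G$ is generated by its \textbf{unipotent one-parameter
subgroups}, that is, by the groups $u(k)$ for non-trivial $k$-homomorphisms
$u:\GG_a\to\GG$. Unipotent groups fall under the character theory of nilpotent
groups, developed by Howe \cite{Howe} and by Carey and Moran \cite{CM}.
Quasi-simple groups were settled by Bekka \cite{Bekka}. For a number field
$k$, the general case is due to Bekka and Francini \cite{BF}, and our purpose
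is to give an elementary proof of their theorem. We keep their notation.

Let $\UU$ be the unipotent radical of $\GG$ and $\LL$ a Levi $k$-subgroup
\cite{Mostow}. With $L=\LL(k)$ and $U=\UU(k)$, we have the \textbf{Levi
decomposition} $G=L\ltimes U$. Let $\fu$ be the Lie algebra of $\UU$ over $k$.
The map $\exp:\fu\to U$ is bijective, and $G$ acts linearly on $\fu$ by
$\exp(\Ad(g)X)=g\exp(X)g^{-1}$. Hence $G$ acts on the compact group
$\widehat{\fu}$ dual to the discrete additive group $\fu$, by
$\Ad^*(g)\la=\la\circ\Ad(g^{-1})$. Two points of $\widehat{\fu}$ have the same
\textbf{quasi-orbit} if their orbits have the same closure.

For $\la\in\widehat{\fu}$, set
\begin{itemize}
\item $\fk_\la=\{X\in\fu\mid \la(\Ad(g)(tX))=1
      \text{ for all } g\in G,\ t\in k\}$;
\item $\fp_\la=\{X\in\fu\mid \la(\Ad(g)(tX))=\la(tX)
      \text{ for all } g\in G,\ t\in k\}$;
\item $L_\la=\{l\in L\mid \Ad(l)X-X\in\fk_\la \text{ for all } X\in\fu\}$.
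\end{itemize}
Put $P_\la=\exp\fp_\la$ and $\chi_\la(\exp X)=\la(X)$ for $X\in\fp_\la$.
We denote by $\tchi_\la$ the extension of $\chi_\la$ to $U$ by zero.

\begin{theorem}\label{Main}
Let $k$ be a field of characteristic zero, and suppose that $G=L\ltimes U$ as
above is generated by its unipotent one-parameter subgroups. Given
$\la\in\widehat{\fu}$ and $\vfi\in\Tr(L_\la)$, put, for $l\in L$ and $u\in U$,
\[
\Phi_{(\la,\vfi)}(lu)=
\begin{cases}
\vfi(l)\chi_\la(u)&\text{if } l\in L_\la \text{ and } u\in P_\la,\\
0&\text{otherwise.}
\end{cases}
\]
\begin{itemize}
\item[(i)] The characters of $G$ are exactly the functions $\Phi_{(\la,\vfi)}$
with $\la\in\widehat{\fu}$ and $\vfi\in\Char(L_\la)$.
\item[(ii)] Two of them, $\Phi_{(\la_1,\vfi_1)}$ and $\Phi_{(\la_2,\vfi_2)}$,
are equal if and only if $\la_1$ and $\la_2$ have the same quasi-orbit and
$\vfi_1=\vfi_2$.
\end{itemize}
\end{theorem}

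For number fields this is \cite[Theorem 1.1]{BF}. The proof there, which is
the only earlier one we know, transfers traces from $U$ to $\fu$ and
identifies $\widehat{\fu}$ with an adelic solenoid. It then obtains the
ergodic measures and the orbit closures in this solenoid from the $S$-adic
rigidity theorems of \cite{Ratner,MT,Tomanov}, by a limit over $S$.

Our starting point is that any finitely many elements of $G$ lie on a
polynomial curve $\gamma:k\to G$. For a suitable curve, the average of
$\Ad(\gamma(t))X$ in any unitary representation of the additive group can be
computed exactly (Proposition~\ref{Average}). For one-dimensional
representations, this formula gives the orbit closures, and so part (ii).
For the representation attached to a character of $G$, it gives the values of
the character on the center of $U$. Bessel's inequality
(Lemma~\ref{Bessel}) then gives the vanishing of the character outside
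$L_\la P_\la$, and also the extremality of $\Phi_{(\la,\vfi)}$.

\begin{remark}
(i) We use no result of \cite{BF}. Besides homogeneous dynamics and ad\`eles,
the proof dispenses with the correspondence between traces on $U$ and on
$\fu$, with Thoma's theorems on restrictions and products, and with Choquet
theory. We take for granted the GNS construction, the bicommutant theorem,
invariant means and duality for abelian groups, and the textbook facts on
algebraic groups listed in Subsection~\ref{SS:Facts}.

\noindent
(ii) Lemma~\ref{Weyl} is a version of a known polynomial mean ergodic theorem
for fields, with the usual proof; see Larick \cite{Larick}, and also
\cite{BFM} and \cite[Theorem 3.2]{Kousek}. A related density theorem for
polynomials enters \cite[\S 6.2]{BF} at an auxiliary step. The idea of
combining polynomial sequences in a group generated by unipotent matrices with
Weyl's method was used for actions on tori by Bulinski and Fish \cite{BuF}.

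\noindent
(iii) Lemma~\ref{Bessel} is a form of a standard orthogonality argument. It
merges \cite[Lemma 2.6]{BF} with the two cases of the fifth step in
\cite[\S 6.2]{BF}. The induction along the ascending central series in
Proposition~\ref{Restriction} comes from the nilpotent theory; see
\cite{Howe,CM} and the proof of \cite[Proposition 3.2]{BF}.
Lemma~\ref{Centralizer} has a counterpart in \cite[\S\S 6.2--6.3]{BF}.

\noindent
(iv) As in \cite{BF}, the set $\Char(L_\la)$ is a parameter of the
classification. Its description through \cite{Bekka} is explained in
\cite[\S 6.3]{BF} and plays no part in the proof.
\end{remark}

Section~\ref{S:Traces} contains two lemmas on traces of arbitrary groups, and
Section~\ref{S:Algebra} the algebraic preliminaries. The averaging formula and
the orbit closures are obtained in Section~\ref{S:Averages}.
Theorem~\ref{Main} is proved in Section~\ref{S:Proof} and illustrated in
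Section~\ref{S:Examples}.

\section{Traces and commutators}\label{S:Traces}

In this section, $\psi$ is a trace on a group $\Ga$ and $(\pi,\Hi,\xi)$ is its
\textbf{GNS triple}: $\pi$ is a unitary representation on $\Hi$ with cyclic
unit vector $\xi$, and $\psi=\langle\pi(\cdot)\xi,\xi\rangle$.

\subsection{Some basic facts}

We call $\theta\in\Tr(\Ga)$ a \textbf{component} of $\psi$ if
$\psi=c\theta+(1-c)\theta'$ for some $\theta'\in\Tr(\Ga)$ and $0<c\leq1$.
In particular, $\psi$ is a component of itself. A \textbf{face} of $\Tr(\Ga)$
is a convex subset containing all components of its elements. The extreme
points of a face are the characters which belong to it.

The following facts are classical.

\begin{lemma}\label{Basic}
\begin{itemize}
\item[(i)] If $|\psi(x)|=1$, then $\pi(x)=\psi(x)I$.
\item[(ii)] Every component of $\psi$ has the form
$\langle\pi(\cdot)\xi,\eta\rangle$ with $\eta\in\Hi$.
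\item[(iii)] If $\psi$ is a character, then the center of $\Ga$ acts on $\Hi$
by scalars, and a normal subgroup of $\Ga$ either acts trivially or fixes no
non-zero vector.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Equality in the Cauchy--Schwarz inequality gives
$\pi(y^{-1}xy)\xi=\psi(x)\xi$, that is, $\pi(x)\pi(y)\xi=\psi(x)\pi(y)\xi$,
for all $y\in\Ga$.

(ii) With $\theta$ and $c$ as above, every finitely supported family $(a_x)$
of complex numbers satisfies
\[
\Big|\sum_x a_x\theta(x)\Big|^2\leq\sum_{x,y}a_x\overline{a_y}\,\theta(y^{-1}x)
\leq c^{-1}\Big\|\sum_x a_x\pi(x)\xi\Big\|^2 .
\]
So $\pi(x)\xi\mapsto\theta(x)$ defines a bounded linear form on $\Hi$.

(iii) The operator $\pi(z)$ for central $z$, and the projection onto the fixed
vectors of a normal subgroup, both lie in $\pi(\Ga)'\cap\pi(\Ga)''$. It
suffices to show that every $T$ in this algebra with $0\leq T\leq I$ is scalar.
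The identity $\langle\pi(x)S\xi,\xi\rangle=\langle S\pi(x)\xi,\xi\rangle$
holds for $S\in\pi(\Ga)$, hence for $S\in\pi(\Ga)''$. Taking $S=\pi(y)T$, we
see that $\psi_T=\langle\pi(\cdot)T\xi,\xi\rangle$ is conjugation invariant.
As $\psi_T$ and $\psi-\psi_T=\psi_{I-T}$ are of positive type, $\psi_T=c\psi$
for a constant $c$. Since $\xi$ is cyclic, $T\xi=c\xi$ and $T=cI$.
\end{proof}

For a normal subgroup $N$, part (i) identifies $\Tr(\Ga/N)$ with the set of
traces on $\Ga$ equal to $1$ on $N$. This set is a face, because traces are
bounded by $1$.

\subsection{A consequence of Bessel's inequality}

We write $[g,h]=g^{-1}hgh^{-1}$, so that $hgh^{-1}=g[g,h]$.

\begin{lemma}\label{Bessel}
Let $\theta$ be a component of $\psi$ and let $g\in\Ga$ satisfy
$\theta(g)\neq0$. Let $H\subset\Ga$ be a subgroup without proper subgroups of
finite index. If $|\psi([g,h])|\in\{0,1\}$ for all $h\in H$, then
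$\psi([g,h])=1$ for all $h\in H$.
\end{lemma}

\begin{proof}
Write $\theta=\langle\pi(\cdot)\xi,\eta\rangle$. By Lemma~\ref{Basic}(i), the
set
\[
H_0=\{h\in H\mid |\psi([g,h])|=1\}
\]
consists of the $h\in H$ for which $\pi(h)$ commutes with $\pi(g)$ up to a
scalar, so it is a subgroup. The unit vectors $\xi_h=\pi(hgh^{-1})\xi$ satisfy
\[
\langle\xi_{h_1},\xi_{h_2}\rangle=\psi([g,h_2^{-1}h_1])
\qquad\text{and}\qquad \langle\xi_h,\eta\rangle=\theta(g).
\]
Thus representatives of $H/H_0$ give an orthonormal family, and Bessel's
inequality yields $[H:H_0]\,|\theta(g)|^2\leq\|\eta\|^2$. Therefore $H_0=H$.
For $h\in H$, the operator $\pi([g,h])$ is now scalar, and
$\theta(g)=\theta(g[g,h])=\theta(g)\psi([g,h])$.
\end{proof}

The additive group of $k$ is divisible, so it acts trivially on every finite
set. Hence any group generated by unipotent one-parameter subgroups, for
instance $U$, can serve as $H$.

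\section{The action of $G$ on its unipotent radical}\label{S:Algebra}

From now on $G$ is as in Theorem~\ref{Main}, and ``subspace'' means $k$-linear
subspace.

\subsection{Standard facts}\label{SS:Facts}

We use the following properties of algebraic groups in characteristic zero
(see \cite{Borel} and \cite[Chapters 14 and 22]{Milne}).
\begin{itemize}
\item[(a)] The group $U$ is nilpotent. For $X,Y\in\fu$ we have
$\Ad(\exp Y)=e^{\ad Y}$, and $\exp(X+Y)=\exp X\exp Y$ if $X$ and $Y$ commute.
So the center $\fz$ of $\fu$ is the space of $U$-fixed vectors, and $\exp$ is
a group isomorphism from $\fz$ onto the center $Z$ of $U$.
\item[(b)] A $G$-invariant subspace $\fw$ of $\fu$ is an ideal, and $\exp\fw$
is a normal subgroup of $G$. The quotient $G/\exp\fw=L\ltimes(U/\exp\fw)$ is
again a group as in Theorem~\ref{Main}, with $\fu/\fw$ in place of $\fu$.
\item[(c)] The group $L$ is Zariski dense in $\LL$, and rational
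representations of $\LL$ are completely reducible. The unipotent one-parameter
subgroups of $L$ are the groups $\exp(kY)$, where $Y\neq0$ is a nilpotent
element of the Lie algebra $\fl$ of $\LL$.
\end{itemize}
As a quotient of $G$, the group $L$ is generated by the subgroups in (c).
These have trivial image in the torus $\LL/[\LL,\LL]$, so $\LL$ is
semi-simple. In particular, $Y\in\fl$ is nilpotent if and only if $\ad Y$ is.

\subsection{The data attached to $\la$}\label{SS:Data}

For $X\in\fu$, let $W_X$ be the subspace spanned by
$\{\Ad(g)X-X\mid g\in G\}$. It is $G$-invariant, since
\[
\Ad(h)(\Ad(g)X-X)=(\Ad(hg)X-X)-(\Ad(h)X-X).
\]
By definition, $\fk_\la$ is the largest $G$-invariant subspace contained in
$\ker\la$, and
\begin{equation}\label{Eq-p}
X\in\fp_\la\iff W_X\subset\ker\la\iff W_X\subset\fk_\la .
\end{equation}

Let $\fp\subset\fz$ be the space of $G$-fixed vectors in $\fu$. Then
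$P=\exp\fp$ is a central subgroup of $G$. Let $L_0$ be the kernel of the
action of $L$ on $\fu$. If $\fk_\la=0$, then
\[
\fp_\la=\fp,\qquad P_\la=P,\qquad L_\la=L_0,
\]
and $\chi_\la$ is a unitary character of $P$.

These data are compatible with the quotients in (b). Indeed, if $\la$ is the
pull-back of a unitary character $\la'$ of $\fu/\fw$, then $\fk_\la$ and
$\fp_\la$ are the inverse images of $\fk_{\la'}$ and $\fp_{\la'}$. So
$L_\la=L_{\la'}$, and $\tchi_\la$ and $\Phi_{(\la,\vfi)}$ are the pull-backs
of $\tchi_{\la'}$ and $\Phi_{(\la',\vfi)}$. For $\fw=\fk_\la$ we get
$\fk_{\la'}=0$.

\begin{lemma}\label{Extension}
A unitary character of $\fp$ whose kernel contains no non-zero subspace
extends to some $\la\in\widehat{\fu}$ with $\fk_\la=0$.
\end{lemma}

\begin{proof}
The dual group $\widehat k$ is a vector space over $k$ for
$(s\cdot\omega)(t)=\omega(st)$. Its dimension is infinite, because its
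cardinality exceeds that of $k$: with $\kappa=\dim_\QQ k$, we have
$|\widehat k|=|\widehat{\QQ}|^{\kappa}\geq\max(2^{\aleph_0},2^\kappa)>|k|$.

The unitary characters $\mu$ of a vector space $V$ correspond bijectively to
the linear maps $A:V\to\widehat k$, by $(Av)(t)=\mu(tv)$, and $\ker A$ is the
largest subspace contained in $\ker\mu$. It remains to observe that an
injective linear map $\fp\to\widehat k$ extends to an injective linear map
$\fu\to\widehat k$.
\end{proof}

\subsection{The centralizer of $U$}

\begin{lemma}\label{Centralizer}
\begin{itemize}
\item[(i)] The centralizer of $U$ in $G$ is $L_0Z$.
\item[(ii)] We have $L=L_0H$ for a subgroup $H$ which centralizes $L_0$ and is
generated by unipotent one-parameter subgroups.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Clearly $L_0Z$ centralizes $U$. If $lu$ centralizes $U$, with $l\in L$ and
$u\in U$, then $\Ad(l)=\Ad(u)^{-1}$ is trivial on the successive quotients of
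the descending central series of $\fu$. By complete reducibility $l\in L_0$,
and then $u\in Z$.

(ii) Let $\rho$ be the representation of $\LL$ on $\fu$, and let $\fh$ be an
ideal of $\fl$ complementary to $\ker d\rho$. Let $H$ be generated by the
groups $\exp(kY)$ with $Y\in\fh$ nilpotent. For $l\in L_0$ and $Y\in\fh$, the
elements $lYl^{-1}$ and $Y$ of $\fh$ have the same image under $d\rho$, so
they are equal. Thus $H$ centralizes $L_0$, and $L_0H$ is a group.

If $Y\in\fl$ is nilpotent, its components $Y_0\in\ker d\rho$ and $Y_1\in\fh$
commute and are $\ad$-nilpotent, hence nilpotent. So
$\exp Y=\exp Y_0\exp Y_1\in L_0H$, and such elements generate $L$.
\end{proof}

\section{Polynomial averages and orbit closures}\label{S:Averages}

Fix a translation invariant mean on the abelian group $k$. We write
$m_t\,F(t)$ for the mean of a bounded function $F$ on $k$.

\subsection{Averages along polynomial curves}

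\begin{lemma}\label{Weyl}
Let $\sigma$ be a unitary representation of the additive group of a $k$-vector
space $V$, and let $f(t)=v_0+tv_1+\dots+t^rv_r$ with $v_i\in V$. Let $E$ be
the orthogonal projection onto the vectors fixed by $kv_1+\dots+kv_r$. Then,
for all vectors $\xi,\eta$,
\[
m_t\langle\sigma(f(t))\xi,\eta\rangle=\langle\sigma(v_0)E\xi,\eta\rangle .
\]
\end{lemma}

\begin{proof}
We use induction on $r$; for $r=0$ there is nothing to prove. Let $r\geq1$.
The space of vectors fixed by $kv_r$ and its orthogonal complement are
$\sigma(V)$-invariant and can be treated separately. On the former, we drop
the term $t^rv_r$ and apply the induction hypothesis. So we may assume that
$kv_r$ fixes no non-zero vector. Then $E=0$, and we must show that the vector
$\zeta$ defined by
$\langle\zeta,\eta\rangle=m_t\langle\sigma(f(t))\xi,\eta\rangle$ is zero.

If $r=1$, invariance of the mean shows that $kv_1$ fixes $\zeta$, so
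$\zeta=0$.

Let $r\geq2$. For $s\neq s'$, the polynomial $t\mapsto f(t+s)-f(t+s')$ has
leading term $r(s-s')t^{r-1}v_r$. By the induction hypothesis,
\[
m_t\langle\sigma(f(t+s))\xi,\sigma(f(t+s'))\xi\rangle=0 .
\]
Invariance of the mean and the Cauchy--Schwarz inequality now give, for every
$n\geq1$,
\[
n^2\|\zeta\|^2\leq m_t\Big\|\sum_{s=1}^n\sigma(f(t+s))\xi\Big\|^2
=n\|\xi\|^2 .
\]
Hence $\zeta=0$.
\end{proof}

The next proposition is the substitute for Ratner's theorems.

\begin{proposition}\label{Average}
There is a map $\gamma:k\to G$ with the following property. Let $\sigma$ be a
unitary representation of the additive group of a $G$-invariant subspace
$V\subset\fu$, let $X\in V$, and let $E_X$ be the orthogonal projection onto
the vectors fixed by $W_X$. Then, for all vectors $\xi,\eta$,
\[
m_t\langle\sigma(\Ad(\gamma(t))X)\xi,\eta\rangle
=\langle\sigma(X)E_X\xi,\eta\rangle .
\]
\end{proposition}

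\begin{proof}
Choose $g_1,\dots,g_n\in G$ such that every operator $\Ad(g)-I$, $g\in G$, is
a linear combination of the $\Ad(g_j)-I$. Each $g_j$ is a product
$u_1(s_1)\cdots u_d(s_d)$ for some $k$-homomorphisms $u_i:\GG_a\to\GG$ and
$s_i\in k$. Put $c_j(t)=u_1(ts_1)\cdots u_d(ts_d)$, so that $c_j(0)=e$ and
$c_j(1)=g_j$. Take $q_1,\dots,q_n\in\QQ[t]$ with $q_j(i)=\delta_{ij}$ for
$0\leq i\leq n$, and set
\[
\gamma(t)=c_1(q_1(t))\cdots c_n(q_n(t)).
\]
Then $\gamma(0)=e$, $\gamma(j)=g_j$, and $\Ad(\gamma(t))$ is polynomial in
$t$. So we can write
\[
\Ad(\gamma(t))X-X=tX_1+\dots+t^rX_r .
\]
The values of this polynomial span $W_X$, by the choice of the $g_j$. As $k$
is infinite, the coefficients $X_1,\dots,X_r$ have the same span. The formula
follows from Lemma~\ref{Weyl}.
\end{proof}

\subsection{Orbit closures}

We denote by $\fp_\la^\perp$ the annihilator of $\fp_\la$ in $\widehat{\fu}$.

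\begin{corollary}\label{Orbit}
For $\la\in\widehat{\fu}$, the closure of $\Ad^*(G)\la$ is the coset
$\la\fp_\la^\perp$. Consequently, $\la_1$ and $\la_2$ have the same
quasi-orbit if and only if $\tchi_{\la_1}=\tchi_{\la_2}$.
\end{corollary}

\begin{proof}
The orbit lies in this closed coset by the definition of $\fp_\la$. The
functional $F\mapsto m_t\,F(\la\circ\Ad(\gamma(t)))$ on $C(\widehat{\fu})$ is
a Radon probability measure $\nu$ carried by the orbit closure. By
Proposition~\ref{Average} for $\sigma=\la$ and by \eqref{Eq-p}, its Fourier
transform is
\[
\widehat\nu(X)=m_t\,\la(\Ad(\gamma(t))X)=
\begin{cases}\la(X)&\text{if }X\in\fp_\la,\\0&\text{otherwise.}\end{cases}
\]
The translate by $\la$ of the normalized Haar measure of $\fp_\la^\perp$ has
the same Fourier transform, so it equals $\nu$. Its support
$\la\fp_\la^\perp$ is therefore contained in the orbit closure.

Finally, by duality, the coset $\la\fp_\la^\perp$ and the pair
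$(\fp_\la,\la|_{\fp_\la})$ determine each other.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{S:Proof}

The following case of Lemma~\ref{Bessel} will be used twice.

\begin{lemma}\label{Commute}
Let $\la\in\widehat{\fu}$ with $\fk_\la=0$, let $\theta$ be a component of a
trace $\psi$ on $G$, and let $g\in G$ satisfy $\theta(g)\neq0$. If $\psi$ and
$\tchi_\la$ agree on $\{[g,u]\mid u\in U\}$, then $g$ centralizes $U$.
\end{lemma}

\begin{proof}
Lemma~\ref{Bessel} with $H=U$ shows that $\tchi_\la([g,u])=1$ for all
$u\in U$. So, for $X\in\fu$, we have $[g,\exp X]=\exp Y$ with
$Y\in\fp\cap\ker\la$, and
\[
\exp(\Ad(g^{-1})X)=[g,\exp X]\exp X=\exp(X+Y).
\]
Hence the subspace $(\Ad(g^{-1})-I)\fu$ lies in $\fp\cap\ker\la$. Like every
subspace of $\fp$, it is $G$-invariant. It is therefore contained in
$\fk_\la=0$.
\end{proof}

\subsection{The values of a character on $U$}

\begin{proposition}\label{Restriction}
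For every $\psi\in\Char(G)$ there is $\la\in\widehat{\fu}$ such that
$\psi|_U=\tchi_\la$.
\end{proposition}

\begin{proof}
Let $\fw$ be maximal among the $G$-invariant subspaces of $\fu$ such that
$\psi=1$ on $\exp\fw$. Passing to $G/\exp\fw$ (see Subsection~\ref{SS:Data}),
we may assume that $\fw=0$. Let $(\pi,\Hi,\xi)$ be the GNS triple of $\psi$.
By Lemma~\ref{Basic}(iii), for every non-zero $G$-invariant subspace $W$ of
$\fu$,
\begin{equation}\label{Eq-NoFixed}
\pi(\exp W)\text{ fixes no non-zero vector.}
\end{equation}

\step{First} There is $\la\in\widehat{\fu}$ with $\fk_\la=0$ and
$\psi|_P=\chi_\la$.

Indeed, $P$ acts by scalars by Lemma~\ref{Basic}(iii), so $\psi\circ\exp$
restricts to a unitary character of $\fp$. By \eqref{Eq-NoFixed}, the kernel
of this character contains no non-zero subspace, and Lemma~\ref{Extension}
applies.

\step{Second} We have $\psi=0$ on $Z\setminus P$.

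Indeed, $\sigma=\pi\circ\exp$ is a representation of the additive group $\fz$.
For $X\in\fz\setminus\fp$ we have $W_X\neq0$, so $E_X=0$ by
\eqref{Eq-NoFixed}. As $\psi$ is conjugation invariant,
Proposition~\ref{Average} gives
\[
\psi(\exp X)=m_t\,\psi\big(\exp(\Ad(\gamma(t))X)\big)
=\langle\sigma(X)E_X\xi,\xi\rangle=0 .
\]

\step{Third} We have $\psi|_U=\tchi_\la$.

Let $Z=Z_1\subset Z_2\subset\dots\subset Z_n=U$ be the ascending central
series of $U$. By the first two steps, $\psi=\tchi_\la$ on $Z_1$. Suppose that
$\psi=\tchi_\la$ on $Z_i$, and let $g\in Z_{i+1}\setminus Z_i$. Then
$[g,u]\in Z_i$ for all $u\in U$, and $g$ does not centralize $U$.
Lemma~\ref{Commute} with $\theta=\psi$ gives $\psi(g)=0=\tchi_\la(g)$. The
claim follows by induction.
\end{proof}

\subsection{Traces with prescribed values on $U$}

For $\la\in\widehat{\fu}$, set
\[
F_\la=\{\psi\in\Tr(G)\mid\psi|_U=\tchi_\la\}.
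\]

\begin{proposition}\label{Face}
The set $F_\la$ is a face of $\Tr(G)$, and $\vfi\mapsto\Phi_{(\la,\vfi)}$ is
an affine bijection from $\Tr(L_\la)$ onto $F_\la$.
\end{proposition}

\begin{proof}
The convex set $F_\la$ lies in the face $\Tr(G/\exp\fk_\la)$ of $\Tr(G)$. By
Subsection~\ref{SS:Data} we may therefore assume that $\fk_\la=0$, so that
$L_\la=L_0$ and $P_\la=P$. Let $H$ be as in Lemma~\ref{Centralizer}(ii).

\step{First} For $\vfi\in\Tr(L_0)$, we have $\Phi_{(\la,\vfi)}\in F_\la$.

Indeed, $lp\mapsto\vfi(l)\chi_\la(p)$ is a trace on $L_0P\cong L_0\times P$.
Its extension by zero to $G$, which is $\Phi_{(\la,\vfi)}$, is of positive
type, because the matrices to be tested split into blocks according to the
cosets of $L_0P$. It is conjugation invariant, because $G=L_0HU$ and both $H$
and $U$ centralize $L_0P$. Its restriction to $U$ is $\tchi_\la$.

\step{Second} Every component $\theta$ of a trace $\psi\in F_\la$ vanishes
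outside $L_0P$.

Indeed, suppose that $\theta(g)\neq0$. By Lemma~\ref{Commute}, $g$ centralizes
$U$. By Lemma~\ref{Centralizer}(i), $g=l\exp X$ with $l\in L_0$ and $X\in\fz$.
Since $H$ commutes with $l$,
\[
[g,h]=\exp(\Ad(h)X-X)\in U\qquad\text{for all } h\in H .
\]
Lemma~\ref{Bessel} applies and shows that these elements lie in $P$. So
$\Ad(h)X-X\in\fp$ for all $h\in H$, and hence for all $h\in L=HL_0$. Write
$\fz=\fp\oplus\fq$ with $\fq$ invariant under $L$. The projection of $X$ to
$\fq$ is then fixed by $L$. It is fixed by $U$ as well, so it lies in
$\fp\cap\fq=0$. Thus $g\in L_0P$.

\step{Third} With $\theta$ and $\psi$ as in the second step, we have
$\theta=\Phi_{(\la,\vfi)}$ for $\vfi=\theta|_{L_0}$.

Indeed, parts (i) and (ii) of Lemma~\ref{Basic} give
$\theta(lp)=\theta(l)\chi_\la(p)$ for $l\in L_0$ and $p\in P$, and $\theta$
vanishes elsewhere.

\medskip
By the first and third steps, $F_\la$ contains all components of its elements,
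so it is a face. The map $\vfi\mapsto\Phi_{(\la,\vfi)}$ is clearly affine and
injective, and the third step with $\theta=\psi$ shows that its image is all
of $F_\la$.
\end{proof}

\subsection{Conclusion of the proof}

(i) By Proposition~\ref{Restriction}, every character of $G$ lies in some
$F_\la$. By Proposition~\ref{Face}, the characters lying in $F_\la$ are its
extreme points, and these are the $\Phi_{(\la,\vfi)}$ with
$\vfi\in\Char(L_\la)$.

(ii) Suppose that $\Phi_{(\la_1,\vfi_1)}=\Phi_{(\la_2,\vfi_2)}$. Restricting
to $U$ gives $\tchi_{\la_1}=\tchi_{\la_2}$, so $\la_1$ and $\la_2$ have the
same quasi-orbit by Corollary~\ref{Orbit}.

Now let $\la_1$ and $\la_2$ be any two points with the same quasi-orbit. Then
$\tchi_{\la_1}=\tchi_{\la_2}$ by the same corollary. Moreover, $\fk_\la$ is
the largest subspace on which all elements of the orbit closure of $\la$ are
trivial, so $\fk_{\la_1}=\fk_{\la_2}$ and $L_{\la_1}=L_{\la_2}$. The defining
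formula then shows that $\Phi_{(\la_1,\vfi_1)}=\Phi_{(\la_2,\vfi_2)}$ if and
only if $\vfi_1=\vfi_2$. \qed

\section{Two examples}\label{S:Examples}

Groups of the following two kinds are considered in \cite[\S 7]{BF} for
$k=\QQ$. Here $k$ is any field of characteristic zero.

\subsection{The special affine group}

Let $G=SL_n(k)\ltimes k^n$ with $n\geq2$. The trivial $\la$ gives the
characters lifted from $SL_n(k)$. If $\la$ is non-trivial, then $\fk_\la=0$ by
irreducibility, so $\fp_\la=0$ and $L_\la=\{e\}$. Hence the only other
character of $G$ is $\delta_e$, and the orbit of every non-trivial $\la$ is
dense in $\widehat{k^n}$.

\subsection{The symplectic group acting on the Heisenberg group}

Let $G=Sp_{2n}(k)\ltimes U$, where $U$ is the Heisenberg group of dimension
$2n+1$. The $G$-invariant subspaces of $\fu$ are $0$, $\fz$ and $\fu$. For
non-trivial $\la$ we have $\fk_\la\subset\fz$, so $\fp_\la=\fz$ and
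$L_\la=\{e\}$. Hence $\Char(G)$ consists of the characters lifted from
$Sp_{2n}(k)$ and of the extensions by zero of the unitary characters of
$Z\cong k$.

\end{document}
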